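\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ph}{\varphi_\lambda}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{Convexification of ill-posed Cauchy problems for fully nonlinear partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Globally strongly convex Tikhonov-like functionals are constructed for ill-posed Cauchy problems for arbitrary nonlinear PDEs whose linearizations admit a Carleman estimate. The Carleman weight is applied to derivatives of the residual. The least sufficient number of derivatives is determined for elliptic, parabolic and hyperbolic equations of the second order.
\end{abstract}

\section{Introduction}

This paper extends the convexification method for ill-posed Cauchy problems from equations with a linear principal part to fully nonlinear Partial Differential Equations (PDEs). We treat a general operator first. We then turn to the elliptic, parabolic and hyperbolic cases and show that the result is sharp in each of them.

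Consider an equation $A(u)=0$ in a bounded domain $G$, with Cauchy data on a part $\Gamma$ of $\partial G$. Klibanov \cite[Theorem 2.1]{K15} proved that a Carleman Weight Function (CWF) with a large parameter $\lambda$ makes the regularized least squares functional strongly convex on a Sobolev ball of any prescribed radius. Thus no good first guess is needed to minimize it. His operators have the form $\sum a^{ij}(x)u_{x_ix_j}+A_1(x,\nabla u,u)$. This excludes the minimal surface and Monge--Amp\`ere equations, nonlinear diffusion, and waves whose speed depends on the solution.

The second variation of such a functional has a positive term, the square of the linearized operator, and an indefinite term, the residual $A(u)$ times the second derivative of $A$. If the principal part is nonlinear, the indefinite term contains top order derivatives of the variation, and it can dominate. Our main idea is to replace $A(u)$ by $\nabla^kA(u)$. Each derivative multiplies the positive term by $\lambda^2$, but the indefinite one only by $\lambda$. For second order equations, the least $k$ which works for a whole class turns out to be as follows.
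\begin{center}
\begin{tabular}{l|ccc}
leading coefficients depend on & $x,u$ & $x,u,\nabla u$ & $x,u,\nabla u,\nabla^2u$\\ \hline
elliptic, parabolic & 0 & 0 & 1\\
hyperbolic & 0 & 1 & 2
\end{tabular}
\end{center}
In particular, the functional of \cite{K15}, with a suitable CWF, works for all quasilinear elliptic and parabolic equations. For some quasilinear hyperbolic equations it fails with every CWF. We also show that systems of any order can be convexified if their linearizations satisfy a Carleman estimate with any finite loss, and that this condition is necessary (Theorem 2.2). For global convergence alone, pseudoconvexity at the exact solution is enough (Theorem 2.4). The price is more a priori smoothness than in \cite{K15}. We do not report computations.

Convexification goes back to Klibanov and Ioussoupova \cite{KI}. Bakushinskii, Klibanov and Koshev \cite{BKK} added to \cite{K15} the existence of the minimizer and the gradient projection method. Le and Nguyen \cite{LN} allowed every positive regularization parameter when Dirichlet data are known on all of $\partial G$. Carleman weighted iterations were developed by Le, Nguyen and Tran \cite{LNT} and by Nguyen \cite{N}. In \cite{BKK,LN,LNT,N} the principal part is linear. Particular nonlinear second order terms were handled through their special structure by Beilina and Klibanov \cite{BK} and by Klibanov, Li and Yang \cite{KLY}. See \cite{KLN} for the present state of the method, and \cite{ETO} for critical points of unweighted residuals, including that of the Monge--Amp\`ere equation. We know of no earlier convexification theorem for a general nonlinear principal part.

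Several of our tools are borrowed. Pseudoconvexity, the weights $e^{\nu\psi}$ and the testing of Carleman estimates on concentrated waves come from H\"ormander \cite[Chapter VIII]{H}. For the use of $\nu$ as a second large parameter see Isakov and Kim \cite{IK}. Boundary penalties occur in \cite{LLN}. Layer stripping by finitely many convex problems is an idea of Klibanov and Timonov \cite{KT}.

Section 2 contains the general theory. Sections 3, 4 and 5 are devoted to elliptic, parabolic and hyperbolic equations. Functions are real valued unless stated otherwise, and repeated indices are summed.

\section{The method}

Let $G\subset\mathbb R^N$ be a bounded Lipschitz domain and let $\Gamma\subseteq\partial G$ be relatively open. Consider the operator
\begin{equation}\label{A}
A(u)=F(x,u,\nabla u,\nabla^2u)-\theta u_t ,
\end{equation}
where $F$ is $C^\infty$ for $x\in\overline G$ and all values of the other arguments. Here $\nabla=(\partial_1,\dots,\partial_n)$, while $D$ denotes differentiation in all $N$ variables. In the parabolic case $\theta=1$, $N=n+1$ and $t=x_N$. In all other cases $\theta=0$ and $N=n$. The principal part of the linearization $A'(u)$ is
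\[
P_u=a_u^{ij}\partial_i\partial_j-\theta\partial_t,\qquad
a_u^{ij}=a_u^{ji}=\frac{\partial F}{\partial u_{x_ix_j}}(x,u,\nabla u,\nabla^2u).
\]
Put $m=0$ if these coefficients depend only on $(x,u)$. Otherwise put $m=1$ if they depend only on $(x,u,\nabla u)$, and $m=2$ in the remaining case.

Fix integers $k\ge0$ and $s>N/2+k+3$. Then $H^s=H^s(G)$ is compactly embedded in $C^{k+3}(\overline G)$. For an arbitrary $R>0$ let $B(R)=\{u:\|u\|_{H^s}\le R\}$. We write $\nabla^jf$ for the array of all derivatives $\partial_{i_1}\cdots\partial_{i_j}f$ with indices at most $n$.

\head{Cauchy Problem.} \emph{Let $u^*\in B(R)$ solve $A(u^*)=0$. Approximate $u^*$, given functions $g^\alpha\in L^2(\Gamma)$, $|\alpha|\le k+1$, such that}
\begin{equation}\label{data}
d(u^*)\le\delta,\qquad\text{where}\quad d(u)^2=\sum_{|\alpha|\le k+1}\|D^\alpha u-g^\alpha\|_{L^2(\Gamma)}^2 .
\end{equation}

For $k=0$ the $g^\alpha$ amount to the Dirichlet and Neumann data $g_0,g_1$. For $k\ge1$ no further measurements are required if $\overline\Gamma$ is smooth and noncharacteristic. Indeed, on $\Gamma$ the PDE is a scalar equation for the second normal derivative, whose other entries are tangential derivatives of $g_0,g_1$. This equation is linear if $m\le1$. If it has several roots, the choice of a root is part of the Cauchy data, as in the Cauchy--Kovalevskaya theorem. Higher normal derivatives solve linear equations obtained by differentiating the PDE. By the implicit function theorem, a small error in $(g_0,g_1)\in C^{k+1}\times C^k$ gives an error of the same order in (\ref{data}).

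\subsection{The Carleman estimate}

For $\xi\in C^\infty(\overline G)$ put $G_b=\{x\in G:\xi(x)>b\}$ and $M=\max_{\overline G}\xi$. Fix $c<M$. We always assume that
\begin{equation}\label{xi}
\xi\le c\ \text{ on }\partial G\setminus\Gamma,\qquad \nabla\xi\ne0\ \text{ on }\overline{G_c}.
\end{equation}
The CWF and the weighted norm are
\[
\ph=e^{\lambda(\xi-c)},\qquad \|f\|_\lambda^2=\int_G|f|^2\ph^2 .
\]
Note that $\ph\le1$ on $G\setminus G_c$ and on $\partial G\setminus\Gamma$.

\head{Definition 2.1.} \emph{A set $K\subseteq B(R)$ admits the Carleman estimate with constant $\kappa>0$ if there are $\lambda_0,C_1$ such that}
\begin{equation}\label{carl}
\kappa\lambda\int_G|\nabla\xi|\,|\nabla v|^2\ph^2\le\|P_uv\|_\lambda^2+C_1\lambda^3\int_\Gamma(|Dv|^2+v^2)\ph^2
\end{equation}
\emph{for all $u\in K$, all $\lambda\ge\lambda_0$ and all $v\in C^2(\overline G)$ supported in $\{x\in\overline G:\xi>c\}$.}
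\medskip

For a linear principal part, (\ref{carl}) follows by integrating the pointwise estimate assumed in \cite{K15}. The next criterion is classical in substance. We prove it because we need the value of $\kappa$. For a symmetric matrix function $a$ and $p\in\mathbb R^n$ put
\[
a(p)=a^{ij}p_ip_j,\quad X=a\nabla\xi,\quad
H_\xi(p)=2a^{ij}(\partial_iX^l)p_jp_l-X^l(\partial_la^{ij})p_ip_j .
\]

\head{Lemma 2.1.} \emph{Let $k\ge m-1$. Suppose that for each $a=a_u$, $u\in K$, there is a function $\sigma$, bounded in $C^1(\overline G)$ uniformly in $u$, such that}
\begin{equation}\label{pt}
H_\xi(p)+\sigma a(p)\ge2\kappa|\nabla\xi||p|^2,\qquad
H_\xi(\nabla\xi)-\sigma a(\nabla\xi)\ge2\kappa|\nabla\xi|^3
\end{equation}
\emph{in $G_c$ for all $p$. Then $K$ admits the Carleman estimate with constant $\kappa$. The numbers $\lambda_0,C_1$ depend on $K$ only through $R$, $\kappa$ and the bound for $\sigma$.}

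\head{Proof.} Since $k\ge m-1$, the matrices $a_u$ are bounded in $C^2(\overline G)$. Put $w=\ph v$, $q=a(\nabla\xi)$, $\rho=\dv X+\sigma$ and
\[
Sw=\dv(a\nabla w)+\lambda^2qw,\qquad Tw=-\theta w_t-2\lambda X\cdot\nabla w-\lambda\rho w .
\]
Then $\ph P_uv=Sw+Tw+r$ with $|r|\le C(|\nabla w|+\lambda|w|)$. Hence $(\ph P_uv)^2\ge2\,Sw\,Tw-r^2$. Let $\simeq$ denote equality up to terms bounded by
\begin{equation}\label{err}
C\int_G(|\nabla w|^2+\lambda^2w^2)+C\int_\Gamma(\lambda|Dw|^2+\lambda^3w^2).
\end{equation}
Integration by parts gives $\theta\int w_tSw\simeq0$ and
\begin{align*}
-2\lambda\int(X\cdot\nabla w)Sw&\simeq\lambda\int[H_\xi(\nabla w)-a(\nabla w)\dv X]+\lambda^3\int\dv(qX)w^2,\\
-\lambda\int\rho w\,Sw&\simeq\lambda\int\rho\,a(\nabla w)-\lambda^3\int\rho qw^2 .
\end{align*}
A direct calculation shows that $X\cdot\nabla q=H_\xi(\nabla\xi)$. Therefore
\[
\int Sw\,Tw\simeq\lambda\int[H_\xi(\nabla w)+\sigma a(\nabla w)]+\lambda^3\int[H_\xi(\nabla\xi)-\sigma q]w^2\ge2\kappa\lambda Z,
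\]
where $Z=\int|\nabla\xi|(|\nabla w|^2+\lambda^2|\nabla\xi|^2w^2)$. The first term of (\ref{err}) is at most $CZ$. So for large $\lambda$ the right side of (\ref{carl}) is at least $2\kappa\lambda Z$. Finally, $\ph^2|\nabla v|^2\le2(|\nabla w|^2+\lambda^2|\nabla\xi|^2w^2)$. $\square$
\medskip

In applications we take $\xi=e^{\nu\psi}$, $c=1$ and $\sigma=\nu\xi\sigma_0$. Then $H_\xi(p)=\nu\xi[H_\psi(p)+2\nu(a\nabla\psi\cdot p)^2]$, and (\ref{pt}) becomes
\begin{equation}\label{pt2}
\begin{aligned}
H_\psi(p)+2\nu(a\nabla\psi\cdot p)^2+\sigma_0a(p)&\ge2\kappa|\nabla\psi||p|^2,\\
H_\psi(\nabla\psi)+2\nu\,a(\nabla\psi)^2-\sigma_0a(\nabla\psi)&\ge2\kappa|\nabla\psi|^3 .
\end{aligned}
\end{equation}

\subsection{The main results and the gradient method}

\head{Minimization Problem.} \emph{On a nonempty closed convex set $K\subseteq B(R)$, minimize}
\begin{equation}\label{J}
J(u)=\|\nabla^kA(u)\|_\lambda^2+\beta\Big(\sum_{|\alpha|\le k+1}\int_\Gamma|D^\alpha u-g^\alpha|^2\ph^2+\|u\|_{H^s}^2\Big).
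\end{equation}
One may take $K=B(R)$. One may also build the data into $K$, and then the boundary integrals vanish. Our main result is the following.

\head{Theorem 2.1.} \emph{There is a number $\kappa_*=\kappa_*(F,G,R,s)$, independent of $\xi$ and $c$, with the following property. Let $K$ admit the Carleman estimate with constant $\kappa>0$, and let}
\[
\text{(a) }\ k\ge m,\qquad\text{or}\qquad\text{(b) }\ k=m-1\ \text{ and }\ \kappa\ge\kappa_* .
\]
\emph{Then there are $\lambda_1,C_2>0$ such that for all $\lambda\ge\lambda_1$, $\beta\ge\lambda^6$ and $u,u+h\in K$}
\begin{equation}\label{conv}
J(u+h)-J(u)-J'(u)h\ge C_2\lambda\sum_{j=0}^{k+1}\|\nabla^jh\|_\lambda^2+\frac\beta2\|h\|_{H^s}^2 .
\end{equation}
\emph{The numbers $\lambda_1,C_2$ do not depend on the data, and depend on $K$ only through $R,\kappa,\lambda_0,C_1$.}
\medskip

The functional of \cite{K15} is $e^{-2\lambda\varepsilon}J$ with $k=0$, a linear principal part, the data built into $K$, and $s=[N/2]+2$. In our normalization its parameter range is $e^{\lambda\varepsilon}<\beta<e^{2\lambda\varepsilon}$. Proposition 3.1 shows that our bound $\beta\ge\lambda^6$ is sharp up to the value of the exponent.

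If $k$ need not be minimal, then neither the order of the equation nor the strength of the Carleman estimate matters. In the next theorem only, $\nabla=D$ and
\[
A(u)=F\big(x,(D^\alpha u)_{\alpha\in\mathcal I}\big),
\]
where $u$ and the smooth function $F$ are vector valued, and $\mathcal I\ni0$ is a set of multi-indices of length at most $l\ge1$. Put
\begin{equation}\label{Q}
Y(h)=\sum_{\alpha\in\mathcal I}\|D^\alpha h\|_\lambda^2,\qquad
Q(h)=\sum_{|\alpha|\le k+l-1}\int_\Gamma|D^\alpha h|^2\ph^2+\|h\|_{H^s}^2 .
\end{equation}
Let $J_f$ be the functional (\ref{J}) for the system $A(u)-f=0$, with the sum taken over $|\alpha|\le k+l-1$.

\head{Theorem 2.2.} \emph{Suppose that for some integers $q,r\ge0$ and all large $\lambda$}
\begin{equation}\label{weak}
Y(h)\le C\lambda^q\Big(\sum_{j\le r}\|D^jA'(u)h\|_\lambda^2+Q(h)\Big),\qquad u\in K,\ h\in H^s .
\end{equation}
\emph{Let $k>q+2r$ and $s>N/2+2k+l$. Then for large $\lambda$ and $\beta\ge\lambda^{2k+1}$, uniformly for $f$ in bounded subsets of $C^{2k}(\overline G)$,}
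\begin{equation}\label{weakconv}
\tfrac12J_f''(u)(h,h)\ge Y(h)+\tfrac\beta2Q(h),\qquad u\in K,\ h\in H^s .
\end{equation}
\emph{Conversely, suppose that for some $k,q$ the inequality (\ref{weakconv}) holds with $\beta=\lambda^q$ for all large $\lambda$ and all $f\in A(K)$. Then (\ref{weak}) holds with $r=k$.}
\medskip

We return to the operator (\ref{A}). Let $\Pi$ be the projection of $H^s$ onto $K$. As in \cite{BKK}, consider the iterations
\begin{equation}\label{grad}
u_{i+1}=\Pi\big(u_i-\gamma J'(u_i)\big),\qquad u_0\in K\ \text{ arbitrary}.
\end{equation}

\head{Theorem 2.3.} \emph{Under the conditions of Theorem 2.1, $J$ has a unique minimizer $u_{\min}$ on $K$. There is $C_3$, independent of $\lambda$ and $\beta$, such that for $\gamma=(C_3\beta)^{-1}e^{-2\lambda(M-c)}$}
\[
\|u_i-u_{\min}\|_{H^s}\le2R(1-\gamma\beta)^i .
\]
\emph{If $u^*\in K$, the number $\delta>0$ is small and}
\begin{equation}\label{par}
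\lambda=|\ln\delta|/(M-c),\qquad\beta=\lambda^6,
\end{equation}
\emph{then, with $C$ independent of $\delta$ and of $b\in(c,M)$,}
\begin{equation}\label{rate}
\sum_{j\le k+1}\|\nabla^j(u_{\min}-u^*)\|_{L^2(G_b)}\le C|\ln\delta|^{5/2}\,\delta^{(b-c)/(M-c)} .
\end{equation}

Thus $O(\delta^{-2}|\ln\delta|)$ steps reach the accuracy (\ref{rate}) from any starting point.

Away from $u^*$, a nonlinear operator may change type or lose pseudoconvexity, and a suitable set $K$ may be unknown. It can then be found in finitely many steps. For an integer $j_0\ge2$ put $\eta=(M-c)/j_0$, $c_j=M-j\eta$ and $w_0=0$. For $j=1,\dots,j_0$ let
\[
K_j=\big\{u\in B(R):\ d(u)\le\eta,\ \ \|u-w_{j-1}\|_{L^2(G_{c_j+2\eta})}\le\eta\big\}.
\]
Let $J_j$ be the functional (\ref{J}) with the parameters (\ref{par}) and the weight $e^{\lambda(\xi-c_j)}$. Let $w_j$ minimize $J_j$ on $K_j$.

\head{Theorem 2.4.} \emph{Let $k\ge m$. Assume only that (\ref{pt}) holds for the single matrix $a=a_{u^*}$, with some $\kappa>0$ and $\sigma\in C^1(\overline G)$. Fix a sufficiently large $j_0$. Then for all small $\delta$ and every $j$, the set $K_j$ contains $u^*$ and $J_j$ is strongly convex on $K_j$. Each $w_j$ is the limit of iterations (\ref{grad}) for $J_j,K_j$, and $w_{j_0}$ satisfies (\ref{rate}) in place of $u_{\min}$. The thresholds for $j_0$ and $\delta$ depend on $u^*$ only through $R$, $\kappa$ and $\|\sigma\|_{C^1}$.}

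\subsection{Proof of Theorem 2.1}

We need two elementary lemmas.

\head{Lemma 2.2.} \emph{For large $\lambda$ and all $f\in C^1(\overline G)$,}
\[
\lambda^2\|f\|_\lambda^2\le C\|\nabla f\|_\lambda^2+C\lambda^2\Big(\int_{\partial G}f^2\ph^2+\int_Gf^2\Big).
\]

\head{Proof.} Integrate the identity
\[
\dv(f^2\ph^2\nabla\xi)=(2\lambda|\nabla\xi|^2f^2+f^2\Delta\xi+2f\nabla f\cdot\nabla\xi)\ph^2 .
\]
Since $|\nabla\xi|$ is bounded below on $G_c$ and $\ph\le1$ elsewhere, we obtain
\[
\lambda\|f\|_\lambda^2\le C\Big(\|f\|_\lambda^2+\|f\|_\lambda\|\nabla f\|_\lambda+\int_{\partial G}f^2\ph^2+\lambda\int_Gf^2\Big).
\]
Multiply by $\lambda$ and apply Young's inequality. $\square$

\head{Lemma 2.3.} \emph{The product of an entry of $\nabla^jh$ and an entry of $\nabla^{j+1}h$ is a sum of terms $\partial_iq_i(\nabla^jh)$, $i\le n$, where the $q_i$ are quadratic forms with constant coefficients.}

\head{Proof.} Write the product as $(\partial_{i_1}\cdots\partial_{i_j}h)(\partial_{i_{j+1}}\cdots\partial_{i_{2j+1}}h)$ and extend the sequence $i_r$ with period $2j+1$. With no summation convention, put
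\[
Z_r=\partial_{i_{r+1}}\cdots\partial_{i_{r+j}}h,\qquad T_r=Z_r\,\partial_{i_r}Z_{r+j}.
\]
The product is $T_0$. Since $\partial_{i_{r+j}}Z_{r+2j}=\partial_{i_r}Z_r$, we have $T_r+T_{r+j}=\partial_{i_r}(Z_rZ_{r+j})$. Take the alternating sum of these identities over $r=0,j,2j,\dots,2j^2$. The number of terms is odd, so the left side equals $T_0+T_{(2j+1)j}=2T_0$. $\square$
\medskip

Let $u\in K$ and let $h\in H^s$ be arbitrary. Below $\lambda$ is large, and $C$ denotes constants independent of $u,h,\lambda,\beta$. Let $Q=Q(h)$ be given by (\ref{Q}) with $l=2$. The map $A:C^{k+2}(\overline G)\to C^k(\overline G)$ is smooth. Hence $J$ is smooth on $H^s$, and
\begin{equation}\label{hess}
\begin{gathered}
\tfrac12J''(u)(h,h)=\|\nabla^kA'(u)h\|_\lambda^2+I+\beta Q,\\
I=\int_G\nabla^kA(u)\cdot\nabla^k[A''(u)(h,h)]\,\ph^2 .
\end{gathered}
\end{equation}
By (\ref{xi}) and the embedding theorem,
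\begin{equation}\label{bdry}
\int_{\partial G}|D^\alpha h|^2\ph^2\le CQ,\qquad|\alpha|\le k+1 .
\end{equation}
Put
\[
W=\int_G|\nabla\xi||\nabla^{k+1}h|^2\ph^2,\qquad
E=\|\nabla^{k+1}h\|_\lambda^2+\lambda^2\sum_{j\le k}\|\nabla^jh\|_\lambda^2 .
\]
We have $\|\nabla^{k+1}h\|_\lambda^2\le CW+CQ$. Applying Lemma 2.2 successively to $\nabla^kh,\dots,h$ gives
\begin{equation}\label{E}
E\le CW+C\lambda^2Q .
\end{equation}

\emph{The positive term.} Take a smooth function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. Apply (\ref{carl}) to each entry of $\chi(\lambda(\xi-c))\nabla^kh$ and add the results. The cut-off differs from $1$ only where $\ph\le e$, and its derivatives of order $j$ are $O(\lambda^j)$. So it changes the volume integrals by at most $C\lambda^4Q$. The boundary term is at most $C\lambda^5Q$. Thus
\[
\kappa\lambda W\le\|P_u\nabla^kh\|_\lambda^2+C\lambda^5Q .
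\]
By the Leibniz rule, $|\nabla^kA'(u)h-P_u\nabla^kh|\le C\sum_{j\le k+1}|\nabla^jh|$. Consequently,
\begin{equation}\label{pos}
\|\nabla^kA'(u)h\|_\lambda^2\ge\tfrac\kappa2\lambda W-CE-C\lambda^5Q .
\end{equation}

\emph{The indefinite term.} By the definition of $m$, each term of $A''(u)(h,h)$ contains two derivatives of $h$ whose orders are at most $2$ and add up to at most $m+2$. Hence $I$ is a finite sum of integrals
\[
\int_Gb\,\partial^\alpha h\,\partial^{\alpha'}h\,\ph^2,\qquad
|\alpha|\le|\alpha'|\le k+2,\quad|\alpha|+|\alpha'|\le k+m+2\le2k+3 .
\]
Only the first $n$ variables occur in $\alpha,\alpha'$. Each $b$ is a smooth function of $x$ and of the derivatives of $u$ up to order $k+2$. So $\|b\|_{C^1(\overline G)}$ is bounded on $B(R)$ by a number which does not involve $\xi$ or $c$. There are three cases.

1. If $|\alpha'|\le k+1$, the integral is bounded in modulus by $CE$.

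2. Let $|\alpha'|=k+2$ and $|\alpha|\le k$. Move one derivative off $\partial^{\alpha'}h$ by integration by parts. By (\ref{bdry}), the integral is bounded by
\[
C\int_G(\lambda|\partial^\alpha h|+|\nabla\partial^\alpha h|)\,|\nabla^{k+1}h|\,\ph^2+CQ\le CE+CQ .
\]

3. Let $|\alpha'|=k+2$ and $|\alpha|=k+1$. This is possible only if $k=m-1$. By Lemma 2.3 and (\ref{bdry}), the integral equals
\[
-\int_G(2\lambda b\,\partial_i\xi+\partial_ib)\,q_i(\nabla^{k+1}h)\,\ph^2+O(Q).
\]
It is therefore bounded by $C_0\lambda W+CE+CQ$, where $C_0$ depends only on $F,G,R,s$.

Define $\kappa_*$ as four times the sum of the numbers $C_0$ over all integrals of case 3. Under either assumption (a) or (b),
\[
|I|\le\tfrac\kappa4\lambda W+CE+CQ .
\]
Combine this with (\ref{hess}), (\ref{E}) and (\ref{pos}). For large $\lambda$ and $\beta\ge\lambda^6$ we get
\begin{equation}\label{hess2}
\tfrac12J''(u)(h,h)\ge\big(\tfrac\kappa4\lambda-C\big)W+(\beta-C\lambda^5)Q\ge C_2\lambda E+\tfrac\beta2Q .
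\end{equation}
Since $K$ is convex, Taylor's formula on the segment $[u,u+h]$ yields (\ref{conv}). $\square$

\subsection{Proofs of Theorems 2.2--2.4}

\head{Proof of Theorem 2.2.} Formula (\ref{hess}) holds with $A(u)-f$ in place of $A(u)$, and (\ref{bdry}) holds for $|\alpha|\le k+l-1$. Let $v=A'(u)h$. For $j<k$, Lemma 2.2 gives $\lambda^2\|D^jv\|_\lambda^2\le C\|D^{j+1}v\|_\lambda^2+C\lambda^2Q$. Iterating this and using (\ref{weak}), we obtain
\[
\lambda^{k+1}Y\le\lambda^{2(k-r)-q}Y\le C\|D^kv\|_\lambda^2+C\lambda^{2k}Q .
\]
In $I$, move all $k$ derivatives off $A''(u)(h,h)$. The function $A(u)-f$ is bounded in $C^{2k}(\overline G)$, and $|A''(u)(h,h)|\le C\sum_{\alpha\in\mathcal I}|D^\alpha h|^2$. The boundary terms are quadratic in derivatives of $h$ of order at most $k+l-1$. Hence $|I|\le C\lambda^k(Y+Q)$, and (\ref{weakconv}) follows.

For the converse, given $u\in K$, take $f=A(u)$. Then $I=0$, and (\ref{weakconv}) implies $Y\le\|D^kA'(u)h\|_\lambda^2+\lambda^qQ$. $\square$

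\head{Proof of Theorem 2.3.} Let $u\in K$. By (\ref{hess}) and (\ref{hess2}), the self-adjoint operator $J''(u)$ on $H^s$ has its spectrum in $[\beta,1/\gamma]$ if $C_3$ is large. The projection $\Pi$ is nonexpansive. Hence the map in (\ref{grad}) is a contraction of $K$ with factor $1-\gamma\beta$. Its fixed point $u_{\min}$ satisfies $J'(u_{\min})(u-u_{\min})\ge0$ for all $u\in K$. By (\ref{conv}) it is the unique minimizer.

For $h=u^*-u_{\min}$, (\ref{conv}) and (\ref{data}) give
\begin{equation}\label{acc}
C_2\lambda\sum_{j\le k+1}\|\nabla^jh\|_\lambda^2\le J(u^*)\le\beta\big(e^{2\lambda(M-c)}\delta^2+R^2\big)\le\lambda^6(1+R^2).
\end{equation}
Since $\ph\ge e^{\lambda(b-c)}$ on $G_b$, this proves (\ref{rate}). $\square$

\head{Proof of Theorem 2.4.} We claim that for every $\varepsilon>0$ the following holds for all small $\eta$, uniformly in $b\in[c,M]$. If
\[
\|h\|_{H^s}\le2R,\quad\|h\|_{L^2(G_{b+2\eta})}\le2\eta,\quad\|D^\alpha h\|_{L^2(\Gamma)}\le2\eta\ \ (|\alpha|\le k+1),
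\]
then $|D^\alpha h|\le\varepsilon$ in $G_b$ for $|\alpha|\le k+1$.

Suppose not. By compactness there are counterexamples with $\eta_i\to0$, $b_i\to b$ and $h_i\to h$ in $C^{k+1}(\overline G)$, and points $x_i\in G_{b_i}$ with $x_i\to x$, such that $|D^\alpha h(x)|\ge\varepsilon$ for some $|\alpha|\le k+1$. The function $D^\alpha h$ vanishes on $\overline{G_b}\cup\Gamma$. Also, $x\in\overline{G_c}$ and $\xi(x)\ge b$. If $b=c$, then $x\in\overline{G_b}$. If $b>c$, then by (\ref{xi}) either $x\in\Gamma$, or $x\in G$ and $\nabla\xi(x)\ne0$. In the latter case again $x\in\overline{G_b}$. This contradiction proves the claim.

Condition (\ref{pt}) for $a_u$ involves derivatives of $u$ of order at most $m+1\le k+1$. Choose $\varepsilon$ so small that, for $u\in B(R)$, it holds with $\kappa/2$ and the same $\sigma$ at every point of $G_c$ where these derivatives are $\varepsilon$-close to those of $u^*$. Then fix $j_0$ so that the claim applies, and let $\delta\le\eta$.

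We have $u^*\in K_1$, since $G_{c_1+2\eta}$ is empty. Suppose that $u^*\in K_j$. For every $u\in K_j$, the claim applies to $h=u-u^*$ and $b=c_j$. By Lemma 2.1, the closed convex set $K_j$ admits the Carleman estimate with $c_j$ in place of $c$. Its constants do not depend on $w_{j-1}$ or on the data. So for small $\delta$, Theorem 2.1(a), the first part of Theorem 2.3 and (\ref{acc}) apply to $J_j$. In particular,
\[
\|w_j-u^*\|_{L^2(G_{c_j+\eta})}\le C\lambda^{5/2}e^{-\lambda\eta}\le\eta .
\]
Since $c_j+\eta=c_{j+1}+2\eta$, we get $u^*\in K_{j+1}$. At the last step $c_{j_0}=c$, and (\ref{acc}) gives (\ref{rate}). $\square$

\section{Cauchy problem for the nonlinear elliptic equation}

Let $\theta=0$, let $\partial G$ be smooth, and let $\Gamma$ be any nonempty open part of it. Suppose that for some $\mu>0$
\begin{equation}\label{ell}
a_u(p)\ge\mu|p|^2\quad\text{in }\overline G,\qquad u\in K,\ p\in\mathbb R^n .
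\end{equation}
For the minimal surface equation this holds on every ball $B(R)$. For the equation $\det\nabla^2u=f(x,u,\nabla u)$ it holds on $\{u\in B(R):\nabla^2u\ge\mu_0\,\mathrm{Id}\}$ for any $\mu_0>0$.

We use a lemma of Fursikov and Imanuvilov \cite[Lemma 1.1]{FI}, see also \cite[Lemma 2.68]{C}. It states that on the closure of a smooth bounded domain there is a smooth function which is positive inside, vanishes on the boundary, and has all its critical points in a prescribed nonempty open subset. Enlarge $G$ by pushing a small piece of $\Gamma$ outwards, and prescribe a subset outside $\overline G$. We obtain $\psi\in C^\infty(\overline G)$ with
\begin{equation}\label{psi}
\psi>0\ \text{ in }G,\qquad\psi=0\ \text{ on }\partial G\setminus\Gamma,\qquad\nabla\psi\ne0\ \text{ on }\overline G .
\end{equation}
Let $\xi=e^{\nu\psi}$ and $c=1$. Then $G_c=G$, so (\ref{rate}) is a H\"older estimate on every compact subset of $G$.

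\head{Theorem 3.1.} \emph{Assume (\ref{ell}). Let $k=0$ if $m\le1$, and $k=1$ if $m=2$. For every sufficiently large $\nu$, the conclusions of Theorems 2.1 and 2.3 hold. If (\ref{ell}) holds only for $u=u^*$, then Theorem 2.4 applies with $k=m$ and large $\nu$.}

\head{Proof.} Take $\sigma_0=\nu a(\nabla\psi)$ in (\ref{pt2}). The left sides are at least $(\nu\mu^2|\nabla\psi|^2-C)|p|^2$ and $\nu\mu^2|\nabla\psi|^4-C$, with $C$ independent of $\nu$ and $u$. Hence (\ref{pt2}) holds with any prescribed $\kappa$ once $\nu$ is large. Since $\kappa_*$ does not depend on $\xi$, we may take $\kappa\ge\kappa_*$. Now use Lemma 2.1. $\square$
\medskip

Next we show that $k$ cannot be lowered and that $\beta$ cannot be exponentially small. Let $B_*(R)$ consist of those $u\in B(R)$ which agree with $u^*$ on $\Gamma$ up to order $k+1$.

\head{Proposition 3.1.} \emph{Let $k=0$.}

\emph{(a) Fix $R>0$ and $y\in G$. There is a uniformly elliptic operator with $m=2$ and $u^*=0$ with the following property. For every pair $\xi,c$ with $\xi(y)>c$, the functional $J$ is not convex on $B_*(R)$ if $\lambda$ is large and $0\le\beta\le\ph(y)$.}

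\emph{(b) Let $n=2$, $\overline\Gamma\ne\partial G$, $A(u)=\Delta u+u^2-1$ and $u^*=1$. Let $R$ be large and let $\xi,c$ be as in Theorem 3.1. Then $J$ is not convex on $B_*(R)$ if $\lambda$ is large and $0\le\beta\le\lambda^{-2s-3}$.}
\medskip

The range of $\beta$ in (a) includes every power of $\lambda$. It includes the whole range of \cite{K15} if $y\in G_{c+2\varepsilon}$.

\head{Proof.} (a) Choose $u\in C_0^\infty(G)$ with $\|u\|_{H^s}<R$ which equals a constant $-\rho<0$ near $y$. Let
\[
A(v)=\Delta v+\tfrac12(1-\cos v_{x_1x_1})+4v/\rho .
\]
For $h$ supported near $y$, (\ref{hess}) reads
\[
\tfrac12J''(u)(h,h)=\int_G\big[(\Delta h+4h/\rho)^2-2h_{x_1x_1}^2\big]\ph^2+\beta\|h\|_{H^s}^2 .
\]
Take $h=\ph^{-1}\chi(\sqrt\lambda(x-y))\sin(\lambda^3x_1)$, where $\chi\in C_0^\infty(\mathbb R^N)$ and $\int\chi^2=2$. Both $\ph\Delta h$ and $\ph h_{x_1x_1}$ equal $-\lambda^6\ph h+O(\lambda^4)$. So the integral is $-\lambda^{12-N/2}(1+o(1))$. On the other hand,
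\begin{equation}\label{small}
\beta\|h\|_{H^s}^2\le\beta\,e^{C\sqrt\lambda}\ph(y)^{-2},
\end{equation}
which is exponentially small. Thus $J''(u)(h,h)<0$.

(b) Put the origin at a point of $\partial G\setminus\overline\Gamma$ and rotate the axes so that $\nabla\xi(0)=(b,0)$, $b>0$. Let $u$ be smooth, equal to $0$ near the origin and to $1$ near $\overline\Gamma$, and let $R>\|u\|_{H^s}$. For $h$ supported near the origin,
\[
\tfrac12J''(u)(h,h)=\|\Delta h\|_\lambda^2-2\|h\|_\lambda^2+\beta\|h\|_{H^s}^2 .
\]
Let $z=x_1+ix_2$ and $\Phi=2bz-Lz^2$. In $G$ we have $0<\xi-c=bx_1+O(|z|^2)$. Hence, for a large constant $L$ and all small $z\in G$,
\[
\operatorname{Re}\Phi=2bx_1+L|z|^2-2Lx_1^2\ge\xi-c+|z|^2 .
\]
Take $h=\chi e^{-\lambda\Phi}$, where $\chi$ is a fixed cut-off with small support which equals $1$ near $0$. Since $e^{-\lambda\Phi}$ is harmonic, $\|\Delta h\|_\lambda$ is exponentially small. Integration over $G\cap\{|z|<1/\lambda\}$ gives $\|h\|_\lambda^2\ge\lambda^{-2}/C$. Also, $\|h\|_{H^s}^2\le C\lambda^{2s}$. So $J''(u)$ is negative on the real or the imaginary part of $h$. $\square$

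\section{Nonlinear parabolic equation with lateral Cauchy data}

Let $\theta=1$, $G=\Omega\times(-T,T)$ and $\Gamma=\Gamma'\times(-T,T)$. Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain and $\Gamma'$ is a nonempty open part of $\partial\Omega$. No initial condition is given.

Let $\psi_0$ be the function (\ref{psi}) for $\Omega,\Gamma'$. Fix $T'\in(0,T)$. Take a smooth function $\zeta(t)\ge0$ which vanishes for $|t|\le T'$ and satisfies $\zeta(\pm T)\ge\max\psi_0$. Put $\psi=\psi_0-\zeta$, $\xi=e^{\nu\psi}$ and $c=1$. Then (\ref{xi}) holds, and $G_c\supset\Omega\times[-T',T']$.

\head{Theorem 4.1.} \emph{With these choices, Theorem 3.1 and Proposition 3.1(a) hold for parabolic operators (\ref{A}).}

\head{Proof.} Lemma 2.1 and Theorems 2.1, 2.3 and 2.4 include the case $\theta=1$. Conditions (\ref{pt2}) involve spatial derivatives only, so the proof of Theorem 3.1 is unchanged. In the proof of Proposition 3.1(a), subtract $v_t$ from the operator. The new term $\ph h_t$ is $O(\lambda)$ and does not affect the leading order. $\square$

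\section{Nonlinear hyperbolic equation with lateral Cauchy data}

Now $\theta=0$, time is one of the variables $x_1,\dots,x_n$, and $\nabla$ includes the time derivative. Typically $G$ is a time cylinder and $\Gamma$ lies in its lateral boundary. Let $\psi\in C^\infty(\overline G)$ be such that $\xi=e^{\nu\psi}$ and $c=1<M$ satisfy (\ref{xi}). We call $\psi$ \emph{pseudoconvex} for $a$ if, on $\overline{G_c}$,
\begin{equation}\label{pc}
H_\psi(p)>0\quad\text{whenever}\quad p\ne0,\ \ a(p)=0,\ \ a\nabla\psi\cdot p=0 .
\end{equation}
Since $2H_\psi$ is the iterated Poisson bracket $\{a,\{a,\psi\}\}$, this is H\"ormander's condition for uniqueness in the Cauchy problem \cite{H}.

\head{Theorem 5.1.} \emph{Let $k=m$ and let $\psi$ be pseudoconvex for all $a_u$, $u\in K$. For every sufficiently large $\nu$, the conclusions of Theorems 2.1 and 2.3 hold. If $\psi$ is pseudoconvex only for $a_{u^*}$, then Theorem 2.4 applies for large $\nu$.}

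\head{Proof.} Fix $a=a_u$. By compactness, there is $\nu_0$ such that the form $H_\psi(p)+2\nu_0(a\nabla\psi\cdot p)^2$ is positive for $x\in\overline{G_c}$, $p\ne0$, $a(p)=0$. Finsler's lemma \cite{F} states that a quadratic form which is positive on the nonzero null vectors of $a$ becomes positive definite after adding a suitable real multiple of $a$. A multiplier chosen at one point works at nearby points. A partition of unity therefore gives a smooth $\sigma_0$ for which the first line of (\ref{pt2}) holds with some $\kappa>0$ and all $\nu\ge\nu_0$.

Where $a(\nabla\psi)=0$, the left side of the second line is positive, by (\ref{pc}) with $p=\nabla\psi$. So it is positive on all of $\overline{G_c}$ for large $\nu$. Both inequalities persist, with a smaller $\kappa$, under small $C^1$ perturbations of $a$, and then also for all larger $\nu$. The set $K$ is compact in $C^{k+3}(\overline G)$, so finitely many functions $\sigma_0$ suffice. Now use Lemma 2.1. For the last assertion take $K=\{u^*\}$. $\square$
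\medskip

Unlike in sections 3 and 4, no derivative can be saved here, whichever CWF is used. Let $x=(x',t)$, $x'=(x_1,x_2)$, $G=\{|x'|<1,\ |t|<5\}$, and let $\Gamma$ be the lateral boundary. Put $\Box=\partial_t^2-\partial_1^2-\partial_2^2$ and
\begin{align*}
A_1(u)&=\Box u+\varepsilon(u_{x_1}u_{x_2t}-u_{x_2}u_{x_1t})+Lu,\\
A_2(u)&=\Box u+\varepsilon u_{tt}^2+Lu .
\end{align*}
These operators have $m=1$ and $m=2$ respectively, and $u^*=0$ is a solution. Fix $s\ge7$ and $R>0$. The function $\psi=(x_1-2)^2+x_2^2-t^2/2$ is negative for $t=\pm5$ and pseudoconvex for $\Box$. Fix $\varepsilon>0$ so small that both operators are hyperbolic, and $\psi$ is pseudoconvex, for all $u\in B(R)$. Then Theorem 5.1 applies with $K=B(R)$ for every $L$.

\head{Proposition 5.1.} \emph{There is $L$ such that the following holds for $A=A_m$, $m=1,2$, and every $k<m$. Let $\xi,c$ be any pair satisfying (\ref{xi}) and $\xi(0)>c$ for which $\Box$ admits the Carleman estimate (\ref{carl}). Then $J$ is not convex on $B_*(R)$ if $\lambda$ is large and $0\le\beta\le\ph(0)$.}

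\head{Proof.} Take $\zeta\in C_0^\infty(\{|x'|<1\})$ with $\zeta=1$ for $|x'|\le3/4$. Choose $\rho>0$ so that $\rho\zeta$ and all functions $\rho\zeta\,\omega\cdot x$, $|\omega|=1$, have $H^s$ norm less than $R$. Put $L=25/(\varepsilon\rho)$. If $u$ is one of these functions or its negative, then $A(u)=Lu$ and $A'(u)=\Box+L$ for $|x'|<3/4$.

First we find a point at which a level set of $\xi$ is not too strongly curved. The helix
\[
t\mapsto\big(\tfrac14(\cos4t-1),\ \tfrac14\sin4t,\ t\big),\qquad|t|\le5,
\]
passes through $0$ and stays in $\{|x'|\le1/2\}$. At its ends $\xi\le c$. So $\xi$ attains its maximum along the helix at a point $y\in G$, and $\xi(y)\ge\xi(0)>c$. At $y$ the velocity is $\ell=(e_1,e_2,1)$, where $e=(e_1,e_2)$ is a unit vector, and the acceleration is $4(-e_2,e_1,0)$. Let $\xi''$ be the Hessian of $\xi$ at $y$, and put $q=\xi''(\ell,\ell)$ and $\tau=e_2\xi_{x_1}(y)-e_1\xi_{x_2}(y)$. The conditions for a maximum give
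\begin{equation}\label{max}
\ell\cdot\nabla\xi(y)=0,\qquad q\le4\tau\le4|\nabla\xi(y)| .
\end{equation}

Next we construct a wave concentrated at $y$. Let $\chi\in C_0^\infty(\mathbb R^3)$ and $\int\chi^2=2$. Put
\[
z=\sqrt\lambda(x-y),\quad f=\ph^{-1}\chi(z),\quad\phi=\lambda^3(t-e\cdot x'),\quad h=\lambda^{-3}f\sin\phi .
\]
Then $\Box h=2(\ell\cdot\nabla f)\cos\phi+\lambda^{-3}\Box f\sin\phi$. Denote $\chi_1=\ell\cdot\nabla\chi-\xi''(\ell,z)\chi$ and $S=\frac12\int\chi_1^2\,dz$. By (\ref{max}), $\ph\,\ell\cdot\nabla f=\sqrt\lambda\chi_1+O(1)$. Hence
\begin{align*}
\ph\nabla h&=(-e,1)\chi\cos\phi+O(\lambda^{-2}),\\
\ph h_{tt}&=-\lambda^3\chi\sin\phi+O(\lambda),\\
\ph\Box h&=2\lambda^{1/2}\chi_1\cos\phi+O(1),\\
\ph\nabla\Box h&=-2\lambda^{7/2}(-e,1)\chi_1\sin\phi+O(\lambda^3).
\end{align*}
Since $dx=\lambda^{-3/2}dz$, it follows that
\begin{equation}\label{good}
\|\Box h\|_\lambda^2=\lambda^{-1/2}(4S+o(1)),\qquad\|\nabla\Box h\|_\lambda^2=\lambda^{11/2}(8S+o(1)).
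\end{equation}
The same holds for $\Box+L$. The term $\beta Q(h)$ is exponentially small, as in (\ref{small}).

Concentrate $\chi$ near the line $z=r\ell$, with a truncated profile $\exp(-br^2/2)$ along it. Then $S$ approaches $(b+q)^2/(2b)$, where $b>0$ is arbitrary. Thus $\inf_\chi S\le2\max(q,0)$. But (\ref{carl}) applied to $h$ gives $4S\ge2\kappa|\nabla\xi(y)|>0$ for every $\chi$. Therefore $q>0$ and $\tau>0$, and we can fix $\chi$ with $S\le3q\le12\tau$. It remains to compute the term $I$ in (\ref{hess}).

Let $m=1$, $k=0$ and $u=\rho\zeta$. We have
\[
A_1''(u)(h,h)=2\varepsilon[\partial_2(h_{x_1}h_t)-\partial_1(h_{x_2}h_t)].
\]
Hence
\[
I=-100\lambda\int_G(\xi_{x_2}h_{x_1}-\xi_{x_1}h_{x_2})h_t\,\ph^2=-\lambda^{-1/2}(100\tau+o(1)).
\]
This outweighs (\ref{good}), since $4S\le48\tau$.

Let $m=2$, $k=1$ and $u=\rho\zeta\,\omega\cdot x$, where $\omega=\nabla\xi(y)/|\nabla\xi(y)|$. Then
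\[
I=50\int_G\omega\cdot\nabla(h_{tt}^2)\,\ph^2=-\lambda^{11/2}(100|\nabla\xi(y)|+o(1)).
\]
This outweighs (\ref{good}), since $8S\le96|\nabla\xi(y)|$.

Finally, let $m=2$, $k=0$ and $u=-\rho\zeta$. Then $I=-50\|h_{tt}\|_\lambda^2=-\lambda^{9/2}(50+o(1))$. In all three cases $J''(u)(h,h)<0$ for large $\lambda$. $\square$

\end{document}
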